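\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}
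\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\allowdisplaybreaks[1]
\title[Thermoelasticity with moving degeneracies]
{Geometric criteria for uniform stabilization of thermoelasticity
with moving degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B40; Secondary 35K65, 74F05, 93D23.}
\keywords{Degenerate thermoelasticity, time-dependent conductivity,
geometric control, subsonic curves, time averaging}

\begin{document}
\begin{abstract}
We consider thermoelastic systems whose conductivity $a(x,t)$ may vanish
on arbitrary moving sets. For an insulated rod with $\sqrt a$ Lipschitz,
the energy decays uniformly exponentially if and only if every ray of
adiabatic sound collects a fixed amount of conductivity and the time
averages of $a$ dominate a multiple of $x^2(1-x)^2$. For longitudinal
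waves in a box of any dimension, decay follows from the ray condition and
a Poincar\'e inequality for the time-averaged conductivity. For measurable
conductivities, rays are no longer the relevant curves. In every Lipschitz
domain, a lower bound on $a$ guarantees decay, stably under small
perturbations, if and only if it is collected along every curve of at most
sonic speed. In particular, increasing the conductivity can destroy
exponential stability. The proofs use defect measures, a
conductivity-weighted time average, and an explicit conducting grating
that carries energy along any subsonic path with arbitrarily small loss.
\end{abstract}
\maketitle

\section{Introduction}

A thermoelastic body loses energy only where temperature gradients meet a
positive conductivity. For a homogeneous rod this gives exponential decay
\cite{Hansen}, whereas in clamped bodies of higher dimension shear waves
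may prevent it \cite{Dafermos,LZ}. Ammari, Hassine and Robbiano \cite{AHR}
proved exponential decay for rods whose autonomous conductivity vanishes
at one endpoint. Liao \cite{Liao} allowed time dependence, provided that
$a(x,t)$ stays comparable to a profile $a(x,0)\gtrsim x^2$, and showed that
$a=x^\alpha$ gives no uniform decay when $\alpha>2$. In these works the
degeneracy is a single fixed point. As noted in \cite[Remark~6.5]{Liao},
a necessary and sufficient criterion for general conductivities is not
obtained there, and time-dependent exponents are excluded.

For waves with frictional damping, the corresponding criterion is the
geometric control condition of Rauch and Taylor \cite{RT} and of Bardos,
Lebeau and Rauch \cite{BLR}. Its time-dependent form is due to Le Rousseau,
Lebeau, Terpolilli and Tr\'elat \cite{LLTT} and to Kleinhenz
\cite{Kleinhenz}. Burq and Sun \cite{BS} proved that it suffices for an
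autonomous Kelvin--Voigt damping with $|\nabla a|\le C\sqrt a$. For
thermoelasticity, the closest geometric result is that of Atallah-Baraket
and Fermanian Kammerer \cite{AF}. For smooth autonomous coefficients, they
describe the transport of energy across certain degenerate hypersurfaces,
and inside an open set where the conductivity vanishes. The propagation
speed changes in such a set, and they ask what happens at its boundary.
A stabilization theorem has to control waves at this interface.

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain and let
$\kappa>0$. We study
\begin{equation}\label{sys}
\begin{cases}
w_t=\dv v,\qquad v_t=\nabla(w-\kappa\theta)&\text{in }\Omega\times(0,\infty),\\
\theta_t-\dv(a(x,t)\nabla\theta)+\kappa\dv v=0&\text{in }\Omega\times(0,\infty),\\
v\cdot n=a\nabla\theta\cdot n=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
where $v$ is a gradient. For $\Omega=(0,1)$, $w=u_x$ and $v=u_t$, these are
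the equations of \cite{AHR,Liao} for a clamped rod with insulated ends.
The thermal boundary condition of \cite{Liao} is treated in
Corollary~\ref{cor:dir}. For $d\ge2$, \eqref{sys} governs the longitudinal
part of isotropic thermoelasticity with $u\cdot n=0$ and
$\operatorname{curl}u\times n=0$ on the boundary; the shear part decouples
and is undamped. It also describes sound in an inviscid heat-conducting gas.
We write
\[
E(t)=\frac12\int_\Omega(w^2+|v|^2+\theta^2)\dd x,\qquad
\sigma=w-\kappa\theta,\qquad c=\sqrt{1+\kappa^2}.
\]
The isothermal sound speed is $1$ and the adiabatic sound speed is $c$.

Moving degeneracies raise three difficulties. The operator frozen at each
time may have an infinite-dimensional kernel, so no instantaneous
coercivity is available. Next, the diffusion has higher order than the
transport, and small dissipation does not make it a small source term.
Finally, the dissipation sees only one combination of the acoustic and
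thermal modes, and these modes can cancel on the set where heat is
conducted. Our answers are the following.
\begin{enumerate}
\item When $\sqrt a$ is Lipschitz, we characterize all exponentially stable
rods (Theorem~\ref{thm:rod}). The criterion involves only the integrals of
$a$ along rays of speed $c$ and along lines of speed $0$.
\item In a box of any dimension, the same ray condition and a time-averaged
Poincar\'e inequality imply decay (Theorem~\ref{thm:ray}). Nothing is
assumed about the shape or the motion of the set $\{a=0\}$.
\item For measurable conductivities in any Lipschitz domain, the necessary
and sufficient condition for robust decay involves all curves of speed at
most $c$ (Theorem~\ref{thm:sub}). The necessity comes from a conductivity
that steers energy along a prescribed path.
\end{enumerate}
The steering mechanism places the conductivity near the zeros of
$\nabla\theta$. It was suggested by the Borrmann effect in X-ray diffraction
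\cite{Borrmann} and by stationary light pulses \cite{BZL}, where absorbers
lie at the nodes of a standing wave.

The results are stated in Section~\ref{sec:main}, and the tools are
collected in Section~\ref{sec:tools}. Decay is proved in
Section~\ref{sec:decay} and the converse statements in
Section~\ref{sec:sharp}. Section~\ref{sec:examples} contains examples and
describes the limits of the results.

\section{Assumptions, functional setting and main results}\label{sec:main}

\subsection{Coefficient assumptions and geometric conditions}
A \emph{conductivity} is a bounded measurable function
$a:\Omega\times[0,\infty)\to[0,\infty)$. Some results require the following
regularity.

\begin{hypothesis}\label{hyp}
$\Omega=(0,1)^d$, and $\sqrt a$ is bounded by $L$ and $L$-Lipschitz in $(x,t)$.
\end{hypothesis}

This holds, for some $L$, if $a$ is the restriction of a nonnegative function
in $W^{2,\infty}(\R^{d+1})$, since then $|\nabla_{x,t}a|^2\le Ca$.
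When $\Omega=(0,1)^d$, we extend all functions to $\T^d=\R^d/(2\Z)^d$ by
reflection. Scalars are even in each variable, and the $j$th component of a
vector field is odd in $x_j$ and even in the other variables. A \emph{ray}
is a line $\gamma(t)=x+ct\omega$ with $|\omega|=1$. Folded back into
$\overline\Omega$, it is a billiard trajectory of speed $c$.

\begin{definition}
Each condition below means that there exist $T,\delta>0$ such that the
stated inequality holds for all $s\ge0$.
\begin{itemize}
\item[(P)] $\int_s^{s+T}\!\int_\Omega a|\nabla z|^2\dd x\dd t\ge
\delta\int_\Omega z^2\dd x$ for every $z\in H^1(\Omega)$ of mean zero.
\item[(R)] $\int_s^{s+T}a(\gamma(t),t)\dd t\ge\delta$ for every ray $\gamma$.
\item[(S)] $\int_s^{s+T}a(\gamma(t),t)\dd t\ge\delta$ for every
$c$-Lipschitz curve $\gamma:[s,s+T]\to\overline\Omega$.
\end{itemize}
Conditions (R) and (S) are used only for continuous $a$, and (R) only in the box.
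\end{definition}

\subsection{Energy space and solutions}
Let $\cH$ be the space of $U=(w,v,\theta)\in L^2(\Omega)^{d+2}$ such that $w$
and $\theta$ have mean zero and $v\in\nabla H^1(\Omega)$. Let $\mathbb P$ be
the orthogonal projection onto $\cH$. We denote by $\|\cdot\|$ the spatial
$L^2$ norm and by $\|\cdot\|_J$ the $L^2$ norm in space and in $t\in J$.
The divergence is defined by
$\langle\dv y,z\rangle=-\int_\Omega y\cdot\nabla z$ for $z\in H^1(\Omega)$,
which incorporates the boundary conditions. Set
\[
\cB U=(\dv v,\nabla\sigma,-\kappa\dv v),\qquad \be=(0,0,1).
\]
The operator $\cB$ is skew-adjoint on $\cH$, and \eqref{sys} reads
$U_t=\cB U+\dv(a\nabla\theta)\be$. Solutions of $U_t=\cB U$ are called
\emph{adiabatic}. If $\inf a>0$, there is a unique solution with
$\theta\in L^2_{\rm loc}(H^1)$ for each datum (Proposition~\ref{prop:wp}).

\begin{definition}
An \emph{energy solution} with datum $U_s\in\cH$ at time $s$ is a limit, weak
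in $\cH$ and locally uniform in $t\ge s$, of the solutions with this datum
and conductivities $a+\eps_j$, where $\eps_j\downarrow0$.
The conductivity $a$ is \emph{stabilizing} if there are $C,\varpi>0$ such
that, for all $s\ge0$, every energy solution starting at time $s$ satisfies
\[
E(t)\le Ce^{-\varpi(t-s)}E(s),\qquad t\ge s.
\]
\end{definition}

Energy solutions always exist, and they are unique under Hypothesis~\ref{hyp}.

\subsection{Main results}

\begin{theorem}[Exact criterion for the rod]\label{thm:rod}
Let $d=1$ and assume Hypothesis~\ref{hyp}. Then $a$ is stabilizing if and
only if it satisfies \textup{(R)} and there are $T,\delta>0$ such that
\begin{equation}\label{hardy}
\int_s^{s+T}a(x,t)\dd t\ge\delta x^2(1-x)^2,\qquad 0\le x\le1,\quad s\ge0.
\end{equation}
\end{theorem}

\begin{corollary}[Prescribed temperature at one end]\label{cor:dir}
Let $d=1$, assume Hypothesis~\ref{hyp} and $\inf_t a(1,t)>0$. Replace the
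thermal condition at $x=1$ by $\theta(1,t)=0$, and drop the constraint on
the mean of $\theta$. Then $a$ is stabilizing if and only if there are
$T,\delta>0$ such that
\begin{equation}\label{hardy2}
\int_s^{s+T}a(x,t)\dd t\ge\delta x^2,\qquad 0\le x\le1,\quad s\ge0.
\end{equation}
\end{corollary}

\begin{theorem}[Geometric control in any dimension]\label{thm:ray}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item If \textup{(P)} and \textup{(R)} hold, then $a$ is stabilizing, with
constants depending only on $d,\kappa,L,T,\delta$.
\item If $a$ is stabilizing, then \textup{(P)} holds.
\item If \textup{(R)} fails and $\eps>0$, then no conductivity that vanishes
on $\{a\le\eps\}$ is stabilizing.
\end{enumerate}
\end{theorem}

\begin{theorem}[Measurable conductivities]\label{thm:sub}
Let $\Omega$ be a bounded connected Lipschitz domain, and let $a_0\ge0$ be
bounded and uniformly continuous on $\overline\Omega\times[0,\infty)$.
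\begin{enumerate}
\item If $a_0$ satisfies \textup{(S)}, then every conductivity $a\ge a_0$ is
stabilizing.
\item Suppose that $a_0$ does not satisfy \textup{(S)}. Let $\eps>0$, and let
$m:(0,\infty)\to(0,\infty)$ be nondecreasing with $m(r)/r\to\infty$ as
$r\downarrow0$. There is a nonnegative $p\in C^\infty(\R^{d+1})$ with
\begin{equation}\label{psmall}
|p|+|\nabla_{x,t}p|\le\eps,\qquad
|\nabla_{x,t}p(z)-\nabla_{x,t}p(z')|\le\eps\,m(|z-z'|),
\end{equation}
such that $a+p$ is not stabilizing for any conductivity $a$ that vanishes on
$\{a_0\le\eps\}$.
\end{enumerate}
Consequently, \textup{(S)} holds for $a_0$ if and only if there is $\eps>0$
such that every conductivity $a\ge a_0-\eps$ is stabilizing.
\end{theorem}

The last assertion follows by applying (i) and (ii) to $(a_0-\eps)_+$.
Indeed, if $a_0$ satisfies (S), so does $(a_0-\eps)_+$ for $\eps<\delta/T$.

\section{Analytic tools and global well-posedness}\label{sec:tools}

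\begin{lemma}[Local energy identity]\label{lem:energy}
Let $J=(t_0,t_1)$, and let $V=(w,v,\vartheta)\in L^\infty(J;\cH)$ solve
$V_t=\cB V+(\dv q)\be+f$, with $q\in L^2$ and $f\in L^1(J;\cH)$. Assume that
$\vartheta\in L^2(J;H^1)$ or that $q=0$. Then $V\in C(\overline J;\cH)$ and,
for every Lipschitz function $\psi$,
\begin{equation}\label{local}
\Bigl[\frac12\int_\Omega\psi|V|^2\Bigr]_{t_0}^{t_1}
=\iint\Bigl(\frac12\psi_t|V|^2-(w-\kappa\vartheta)v\cdot\nabla\psi
-q\cdot\nabla(\psi\vartheta)+\psi f\cdot V\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_j$ be the nonconstant Neumann eigenfunctions of $\Omega$. Let $P_N$
be the projection onto the span of $(e_j,0,0)$, $(0,\nabla e_j,0)$ and
$(0,0,e_j)$, $j\le N$. It commutes with $\cB$, and on the last component it
converges strongly in $H^1$. Integration by parts gives \eqref{local} for
$P_NV$, with $P_Nf$ in place of $f$ and with the flux term
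$q\cdot\nabla P_N(\psi P_N\vartheta)$. The same computation with $\psi=1$
shows that $P_NV$ is Cauchy in $C(\overline J;\cH)$. Let $N\to\infty$.
\end{proof}

\begin{proposition}[Well-posedness]\label{prop:wp}
If $\inf a>0$, each $U_s\in\cH$ gives a unique solution
$U\in C([s,\infty);\cH)$ with $\theta\in L^2_{\rm loc}(H^1)$, and
$E'=-\|\sqrt a\nabla\theta\|^2$. Every conductivity admits energy solutions.
Under Hypothesis~\ref{hyp} they are unique.
\end{proposition}

\begin{proof}
For $\inf a>0$, existence follows from the Galerkin scheme associated with
$P_N$, and the other claims follow from \eqref{local} with $\psi=1$. In
general, the solutions $U^\eps$ for $a+\eps$ are bounded in $\cH$, and their
fluxes are bounded in $L^2$. The Arzel\`a--Ascoli theorem gives a limit.

Assume Hypothesis~\ref{hyp} and put $b=\sqrt a$, $b_\eps=\sqrt{a+\eps}$.
Then $b_\eps\to b$ uniformly, and $\nabla b_\eps\to\nabla b$ boundedly almost
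everywhere. Hence $b_\eps\nabla\theta^\eps$ converges weakly in $L^2$ to
$F=\nabla(b\theta)-\theta\nabla b$, and the limiting flux is $bF$. These
relations are linear, so they also hold for the difference of two energy
solutions. For a spatial mollifier $\eta_h$ on $\T^d$, Friedrichs' lemma
\cite[Lemma~II.1]{DL} gives $b\nabla(\theta*\eta_h*\eta_h)\to F$ in $L^2$.
Mollifying the equation therefore yields $E'=-\|F\|^2$, and uniqueness follows.
\end{proof}

All negative results rest on the next lemma. The comparison of damped and
undamped motions behind it goes back to Haraux \cite{Haraux}.

\begin{lemma}[Test states]\label{lem:test}
Let $a$ be stabilizing. There are an absolute constant $C_0$ and a time $T_*$,
depending only on the decay constants, with the following property. If
$J=(s,s+T)$ with $s\ge0$, $T\ge T_*$, and if
$V=(w,v,\vartheta)\in C(\overline J;L^2)$, with $\vartheta\in L^2(J;H^1)$, solves
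\[
V_t=\cB V+\dv(\sqrt a\,G)\be+f,
\]
then
\begin{equation}\label{test}
\sup_{t\in\overline J}\|\mathbb PV(t)\|\le C_0\Sigma,\qquad
\Sigma=\|\sqrt a\nabla\vartheta\|_J+\|G\|_J+\|f\|_{L^1(J;L^2)}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $V,f$ by $\mathbb PV,\mathbb Pf$ preserves the equation and
$\nabla\vartheta$, so assume $V=\mathbb PV$. Put $M=\sup\|V(t)\|$. By
\eqref{local}, $\|V(s+T)\|^2\ge M^2-2\Sigma^2-2\Sigma M$. Let $U^\eps$ be the
solution for $a_\eps=a+\eps$ with $U^\eps(s)=V(s)$, and let $W=U^\eps-V$.
By \eqref{local} and Young's inequality,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|^2\le
\frac14\bigl\|\sqrt{a_\eps}\,\nabla\vartheta-\sqrt{a/a_\eps}\,G\bigr\|^2
+\|f\|\|W\|.
\]
Letting $\eps\to0$, we obtain an energy solution with
$\|U(s+T)-V(s+T)\|\le C\Sigma$. For $T_*$ large, $\|U(s+T)\|\le M/2$. Thus
$M^2-2\Sigma^2-2\Sigma M\le(M/2+C\Sigma)^2$, which gives \eqref{test}.
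\end{proof}

The positive results are proved by contradiction. Fix $T$ and put
$I=(-2,T+2)$. Suppose that, for the conductivities $a+\eps$ with
$0<\eps\le1$, every solution loses a fixed fraction of its energy on every
interval of length $T+4$. Iterating and letting $\eps\to0$ shows that $a$ is
stabilizing. It is therefore enough to exclude a \emph{nearly undamped
sequence}. By this we mean solutions $U_n$ on $I$, for time translates $a_n$
of $a+\eps_n$, such that
\begin{equation}\label{seq}
\|U_n(-2)\|=1,\qquad \|\sqrt{a_n}\nabla\theta_n\|_I\to0 .
\end{equation}
If $a$ may also vary with $n$ in a given class, the resulting decay constants
are uniform in that class. For such a sequence, $\|U_n(t)\|\to1$ uniformly on
$I$, and $q_n=a_n\nabla\theta_n\to0$ in $L^2$. We pass to subsequences
freely. The weak limit $U$ of $U_n$ is adiabatic and extends to all $t\in\R$.
For an adiabatic solution,
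\begin{equation}\label{adia}
\partial_t(c^2\theta+\kappa\sigma)=0,\qquad \sigma_t=c^2\dv v,\qquad
v_t=\nabla\sigma .
\end{equation}
In particular, a stationary one has $v=0$ and $\sigma=0$.

\begin{lemma}[Local recovery]\label{lem:rec}
Let $U_n\rightharpoonup0$ be nearly undamped, and let $O$ be relatively open
in $\overline\Omega\times I$. If $\theta_n\to0$ or $\nabla\theta_n\to0$ in
$L^2$ on compact subsets of $O$, then so does $U_n$.
\end{lemma}

\begin{proof}
Suppose that $\nabla\theta_n\to0$. For $\zeta\in C_c^\infty(\Omega)$, the
functions $t\mapsto\int\zeta\theta_n$ are bounded in $H^1(I)$ and tend weakly
to zero, so they tend to zero uniformly. Poincar\'e's inequality on small
Lipschitz neighborhoods then gives $\theta_n\to0$ on compact subsets of $O$.

Write $v_n=\nabla\varphi_n$ with $\int_\Omega\varphi_n=0$. Then
$\partial_t\varphi_n=\sigma_n$, so $\varphi_n\to0$ weakly in
$H^1(\Omega\times I)$ and strongly in $L^2$. Let $\chi\ge0$ be smooth with
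compact support in $O$. Testing the equations for $\theta_n$ and $w_n$
with $\chi\varphi_n$ gives
\[
\iint\chi(\theta_n\sigma_n+\kappa|v_n|^2)\to0,\qquad
\iint\chi(w_n\sigma_n-|v_n|^2)\to0 .
\]
The first limit shows that $\iint\chi|v_n|^2\to0$, and the second then shows
that $\iint\chi w_n^2\to0$.
\end{proof}

Let $\Psi^k$ denote the classical pseudodifferential operators of order $k$
on $\T^d\times I$ with compactly supported kernels. The commutator theorem of
Calder\'on \cite{Calderon} and Coifman--Meyer \cite{CM} states that
$\|[A,b]\|_{L^2\to L^2}\le C_A\|b\|_{W^{1,\infty}}$ for $A\in\Psi^1$.

\begin{lemma}[Commutators]\label{lem:comm}
Let $A\in\Psi^0$ and $b\in W^{1,\infty}(\T^d\times I)$. With $C$ depending
only on $A$ and $\|b\|_{W^{1,\infty}}$,
\begin{gather}
\|b\nabla Ay\|_I\le C(\|b\nabla y\|_I+\|y\|_I),\qquad y\in L^2(I;H^1),
\label{c1}\\
\|A\dv(bF)-\dv(bAF)\|_I\le C\|F\|_I,\qquad F\in L^2.\label{c2}
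\end{gather}
\end{lemma}

\begin{proof}
We have
$b\partial_jAy=[b,\partial_jA]y+[\partial_j,A](by)+A(b\partial_jy+y\partial_jb)$.
Thus $b\partial_jA-Ab\partial_j$ is bounded on $L^2$, which gives \eqref{c1}.
The adjoint of this statement, applied to $A^*$, is \eqref{c2}.
\end{proof}

The last tool compares a thermal mode with its conductivity-weighted time
average. Its constant does not depend on $\inf b$.

\begin{lemma}[Time averaging]\label{lem:avg}
Let $J=(t_0,t_1)$, and let $b$ be positive, bounded by $L$ and $L$-Lipschitz
on $\T^d\times\overline J$. Suppose that $z\in L^2(J;H^1(\T^d))$ satisfies
\[
z_t=\dv(bG)+f,\qquad \nabla z=F/b+H_t,
\]
with $F,G,f,H\in L^2$. Define
\begin{gather*}
\rho^2=\int_Jb^2\dd t,\qquad g=\frac{b^2}{\rho^2},\qquad
\bar z=\int_Jgz\dd t,\qquad N=\|b\nabla z\|_J,\\
\eps=\|F\|_J+\|G\|_J+\|f\|_J+\|H\|_J+\|H(t_0)\|+\|H(t_1)\| .
\end{gather*}
Then, with $C$ depending only on $d$, $L$ and $|J|$,
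\[
\|z-\bar z\|_J^2+\|\rho\nabla\bar z\|^2\le C\eps(\eps+N).
\]
\end{lemma}

\begin{proof}
Since $\int_Jg\dd t=1$ and $\rho+|\nabla\rho|\le C$, we have
\begin{equation}\label{g}
\rho|\nabla g|\le C(\sqrt g+g),\qquad \rho|g_t|\le C\sqrt g,\qquad
\rho g\le\frac{\rho}{|J|}+\int_J\rho|g_t|\dd t\le C .
\end{equation}
Put $y=z-\bar z$, $X=\|y\|_J+\|\sqrt g\,y\|_J$ and $Z=N+\eps+X$.

\emph{Step 1: the gradient of the average.}
Since $\int_J\nabla g\dd t=0$, integration by parts in time gives
\[
\rho\nabla\bar z=\int_J\sqrt g\,F\dd t+\bigl[\rho gH\bigr]_{t_0}^{t_1}
-\int_J\rho g_tH\dd t+\int_J\rho\,y\nabla g\dd t .
\]
By \eqref{g}, $\|\rho\nabla\bar z\|\le C(\eps+X)$. As
$\|b\nabla\bar z\|_J=\|\rho\nabla\bar z\|$, we also get $\|b\nabla y\|_J\le CZ$.

\emph{Step 2: the weighted oscillation.}
The function $\Phi=\int_{t_0}^tgy\dd t'$ vanishes at $t_0$ and $t_1$. Hence
\[
\iint gy^2=\iint\Phi_ty=\iint(bG\cdot\nabla\Phi-f\Phi).
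\]
Write $|\cdot|_J$ for the norm of $L^2(J)$ at fixed $x$. By \eqref{g} and
$\rho g=b\sqrt g$,
\[
\sup_t|\Phi|\le|\sqrt g\,y|_J,\qquad
\rho\sup_t|\nabla\Phi|\le|b\nabla y|_J+C(|y|_J+|\sqrt g\,y|_J).
\]
Also $\int_Jb|G|\dd t\le\rho|G|_J$. Therefore $\|\sqrt g\,y\|_J^2\le C\eps Z$.

\emph{Step 3: removal of the weight.}
The function $\psi=\int_{t_0}^t(g-|J|^{-1})\dd t'$ vanishes at $t_0$ and
$t_1$. It satisfies $|\psi|\le1$ and $b|\nabla\psi|\le Cb/\rho=C\sqrt g$. Thus
\[
\Bigl|\iint(g-|J|^{-1})y^2\Bigr|
=2\Bigl|\iint\bigl(bG\cdot\nabla(\psi y)-f\psi y\bigr)\Bigr|\le C\eps Z .
\]
Together with Step~2, this gives $X^2\le C\eps(N+\eps+X)$. Hence
$X^2\le C\eps(N+\eps)$, and Step~1 completes the proof.
\end{proof}

\section{Uniform energy decay}\label{sec:decay}

\subsection{Measurable conductivities}
The proof uses an escape function (compare \cite{Miller}), obtained here by
minimizing over curves.

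\begin{proof}[Proof of Theorem~\ref{thm:sub}\textup{(i)}]
Let $T,\delta$ be as in (S), and let $U_n$ be nearly undamped. The
corresponding translates of $a_0$ converge uniformly on
$\overline\Omega\times\overline I$ to a continuous function $a_*$, which
satisfies the inequality in (S) on $[0,T]$. Put
$O=\{a_*>0\}\cap(\overline\Omega\times I)$. Then $\nabla\theta_n\to0$ in $L^2$
on compact subsets of $O$.

\emph{Step 1: the escape function.}
Choose a bounded Lipschitz function $h_0\ge0$ on $\R^{d+1}$ whose restriction
to $\overline\Omega\times[0,T]$ is at least $a_*-\delta/(4T)$ and vanishes
outside a compact set $K\subset O$. Let
$h=h_0+A\min\{\operatorname{dist}(x,\Omega),1\}$. For large $A$,
\[
\int_0^Th(\gamma(t),t)\dd t\ge\delta/2
\quad\text{for all $c$-Lipschitz }\gamma:[0,T]\to\R^d .
\]
Otherwise, as $A\to\infty$, offending curves would converge to a curve in
$\overline\Omega$ violating (S). Define
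\[
\psi(x,t)=\inf\Bigl\{\int_0^th(\gamma(r),r)\dd r:\
\gamma\text{ is $c$-Lipschitz in }\R^d,\ \gamma(t)=x\Bigr\}.
\]
Translating curves shows that $\psi$ is Lipschitz in $x$. Truncating and
extending them shows that it is Lipschitz in $t$. Extending by a segment of
any velocity of length at most $c$ gives $\psi_t+c|\nabla\psi|\le h$ almost
everywhere. Moreover $\psi\ge0$, $\psi(\cdot,0)=0$ and
$\psi(\cdot,T)\ge\delta/2$. Since $|\sigma v|\le\frac c2|U|^2$, identity
\eqref{local} yields
\begin{equation}\label{esc}
\|U_n(T)\|^2\le C\iint_K|U_n|^2+C\|\theta_n\|_I\|q_n\|_I .
\end{equation}
It also shows that an adiabatic solution vanishing on $K$ is zero.

\emph{Step 2: the weak limit.}
The limit $U$ has $\nabla\theta=0$ in the interior of $O$. By \eqref{adia},
$v_{tt}=\nabla\sigma_t=0$ there, and hence $\partial_t^3U=0$ there. A
sufficiently fine time mollification of $\partial_t^3U$ is an adiabatic
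solution vanishing on $K$, so it is zero. Thus $U$ is a bounded polynomial in
$t$, and is therefore stationary. Condition (S) for constant curves shows that
$\nabla\theta=0$ near every point of $\Omega$. Hence $\theta=0$ and $U=0$.

By Lemma~\ref{lem:rec}, the right side of \eqref{esc} tends to zero. This
contradicts $\|U_n(T)\|\to1$.
\end{proof}

\subsection{Conductivities with a Lipschitz square root}

\begin{proof}[Proof of Theorem~\ref{thm:ray}\textup{(i)}]
We work on $\T^d$. Take a nearly undamped sequence, allowing $a$ to vary in
the class determined by $L,T,\delta$. The positive functions $b_n=\sqrt{a_n}$
are bounded in $W^{1,\infty}$ and converge uniformly to some $b$. The function
$b^2$ satisfies the inequalities in (P) and (R) on $[0,T]$. Put
$O=\{b>0\}\cap(\T^d\times I)$ and $F_n=b_n\nabla\theta_n$. Then $F_n\to0$ and
$q_n=b_nF_n$.

\emph{Step 1: the weak limit.}
We follow \cite{BLR,LLTT}. Let $\mathcal N$ be the space of distributions $y$
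on $\T^d\times\R$ such that $y_{tt}=c^2\Delta y$ and $y=0$ on $O$. The wave
front set of a solution is a union of bicharacteristics
\cite[Theorem~26.1.1]{Hormander}, and every ray meets $O$. So all elements of
$\mathcal N$ are smooth. Their Cauchy data form a closed subspace of
$H^1\times L^2$ contained in $H^2\times H^1$. By the closed graph theorem and
Rellich's theorem, $\dim\mathcal N<\infty$. Since $\mathcal N$ is invariant
under all partial derivatives, its elements are analytic. Hence
$\mathcal N=\{0\}$.

The limit $U$ has $\nabla\theta=0$ on $O$. By \eqref{adia}, the components of
$\nabla\sigma_t$ belong to $\mathcal N$, so $\sigma_t=0$. It follows that
$v=0$, that $\sigma=0$ and that $\theta$ is independent of $t$. Moreover,
$\nabla\theta=0$ on $\{\rho>0\}$, where $\rho=(\int_0^Tb^2\dd t)^{1/2}$ is
Lipschitz. Let $\theta_h$ be a radial mollification of $\theta$ at scale $h$.
Then $\nabla\theta_h=0$ where $\rho>Ch$, and so
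\[
\delta\|\theta_h\|^2\le\|\rho\nabla\theta_h\|^2
\le C\|h\nabla\theta_h\|^2\to0\qquad(h\to0).
\]
The last limit holds for every $\theta\in L^2$. Thus $U=0$, and
Lemma~\ref{lem:rec} gives $U_n\to0$ in $L^2_{\rm loc}(O)$.

\emph{Step 2: the acoustic modes.}
Put $\Box=\partial_t^2-\Delta$ and
$\mathcal L=\partial_t(\partial_t^2-c^2\Delta)$. From
$\Box w_n=-\kappa\Delta\theta_n$ and
$\partial_t(\theta_n+\kappa w_n)=\dv q_n$ we obtain
\begin{equation}\label{third}
\mathcal L\theta_n=\Box\dv(b_nF_n).
\end{equation}
Let $\mu$ be a microlocal defect measure of $\theta_n$ \cite{Gerard,Tartar}.
It is a nonnegative measure on $\T^d\times I\times\mathbb S^d$ such that
$(A\theta_n,\theta_n)$ tends to the $\mu$-integral of the principal symbol of
$A$, for each $A\in\Psi^0$. The right side of \eqref{third} tends to zero in
$H^{-3}_{\rm loc}$. So $\mu$ is supported where
$\ell(\xi,\tau)=\tau(\tau^2-c^2|\xi|^2)$ vanishes.

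Let $A\in\Psi^{-2}$ have principal symbol $\alpha$. Since
$\mathcal L^*=-\mathcal L$, equation \eqref{third} gives
\[
([\mathcal L,A]\theta_n,\theta_n)
=(b_n\nabla\Box A\theta_n,F_n)+(F_n,b_n\nabla\Box A^*\theta_n).
\]
This identity is justified by mollifying \eqref{third}, because
$\theta_n\in L^2(I;H^1)$. By \eqref{c1}, its right side is at most
$C\|F_n\|_I(\|F_n\|_I+\|\theta_n\|_I)$ in absolute value, and so tends to zero.
Therefore
\[
\int(\partial_\tau\ell\,\partial_t\alpha+\nabla_\xi\ell\cdot\nabla_x\alpha)\dd\mu=0 .
\]
On $\{\tau^2=c^2|\xi|^2\}$ we have $\partial_\tau\ell=2\tau^2\neq0$ and
$\nabla_\xi\ell/\partial_\tau\ell=-c^2\xi/\tau$, a vector of length $c$.
This part of $\mu$ is thus transported along rays. It vanishes over $O$, so
it is zero by (R). We conclude that
\begin{equation}\label{static}
\supp\mu\subset\{\tau=0\}.
\end{equation}

\emph{Step 3: an equation for the thermal mode.}
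Let $J_0=[-1,T+1]$ and let $\chi\in C_c^\infty(I)$ equal $1$ near $J_0$. Take
an even $\beta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Put
$\beta_*=\beta(\tau/(c|\xi|))$, with $\beta_*=0$ when $\xi=0$. Let
$\Pi,\Gamma,K$ be the Fourier multipliers on $\T^d\times\R$ with symbols
\[
\beta_*,\qquad \frac{\xi}{\tau}(\beta_*-1),\qquad
\frac{\beta_*}{c^2|\xi|^2-\tau^2},
\]
all taken to be zero when $\xi=0$. On the frequency set $\pi\Z^d\times\R$ they
agree with classical symbols of orders $0,0,-2$. Set $z_n=\Pi(\chi\theta_n)$
and $H_n=\Gamma(\chi\theta_n)$. The symbols of $1-\Pi$ and $\Gamma$ vanish on
$\{\tau=0\}$ away from the origin. By \eqref{static} and \eqref{c1},
\begin{equation}\label{zn}
\|z_n-\theta_n\|_{J_0}+\|H_n\|_{J_0}\to0,\qquad
\|b_n\nabla z_n\|_{J_0}\le C .
\end{equation}
By the definition of $\Gamma$, we have $\nabla z_n=F_n/b_n+\partial_tH_n$ on $J_0$.

Next, $K\mathcal L=\partial_t\Pi$, so \eqref{third} gives
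\[
\partial_tz_n=K\Box\dv(b_n\chi F_n)+Kr_n,\qquad
r_n=[\mathcal L,\chi]\theta_n-[\Box,\chi]\dv q_n .
\]
The distributions $r_n$ tend weakly to zero in $H^{-2}$ and are supported in
$\T^d\times\supp\chi'$. The kernel of $K$ is smooth off the diagonal, so
$\|Kr_n\|_{J_0}\to0$. Applying \eqref{c2} to $K\Box$, cut off in time, we find
\[
\partial_tz_n=\dv(b_nG_n)+f_n\quad\text{on }J_0,\qquad
\|G_n\|_{J_0}+\|f_n\|_{J_0}\to0 .
\]

\emph{Step 4: conclusion.}
Along a subsequence, $\|H_n(t)\|\to0$ for almost every $t\in J_0$. Choose such
times $t_0\in(-1,0)$ and $t_1\in(T,T+1)$, and apply Lemma~\ref{lem:avg} on
$J=(t_0,t_1)$. It gives
\[
\|z_n-\bar z_n\|_J\to0,\qquad \int_0^T\!\!\int a_n|\nabla\bar z_n|^2\to0 .
\]
The functions $z_n$ and $\bar z_n$ are real and even in each $x_j$. By (P),
$\bar z_n$ minus its mean tends to zero in $L^2$. Since $\theta_n(t)$ has mean
zero, \eqref{zn} now gives $\|\theta_n\|_J\to0$. By Lemma~\ref{lem:rec},
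$\|U_n\|_{(0,T)}\to0$, which contradicts \eqref{seq}.
\end{proof}

\section{Sharpness of the geometric conditions}\label{sec:sharp}

\subsection{Static states and the rod}
For a unit vector $\omega$, put $\br(\omega)=(1,-c\omega,-\kappa)$.

\begin{proof}[Proof of Theorem~\ref{thm:ray}\textup{(ii)}]
If $z\in H^1(\Omega)$ has mean zero, then $V=(\kappa z,0,z)$ lies in $\cH$ and
$\cB V=0$. Lemma~\ref{lem:test}, with $G=0$ and $f=0$, gives (P).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rod}]
Hardy's inequality $\int_0^{1/2}z^2\le4\int_0^{1/2}x^2z_x^2$ for $z(1/2)=0$,
and its mirror image, show that \eqref{hardy} implies (P). Sufficiency thus
follows from Theorem~\ref{thm:ray}(i).

Now let $a$ be stabilizing, so that (P) holds. The function
$\rho=(\int_s^{s+T}a\dd t)^{1/2}$ is $L\sqrt T$-Lipschitz. For
$0<x_0\le1/2$ and $0<\eta\le1/2$, let $z$ equal $1$ on $[0,(1-\eta)x_0]$,
equal $0$ on $[x_0,1]$, and be affine in between. Its variance is at least
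$x_0/4$. Hence
\begin{equation}\label{plateau}
\frac{\delta x_0}4\le\int_0^1\rho^2z_x^2\dd x
\le\frac{2\rho(x_0)^2}{\eta x_0}+2L^2T\eta x_0 .
\end{equation}
A small fixed $\eta$ gives $\rho(x_0)^2\ge\delta'x_0^2$. By symmetry,
\eqref{hardy} follows.

To prove (R), it suffices by reflection to consider $\gamma(t)=x_0+ct$. For
$0<h\le1/2$, let $r_h$ be the odd $2$-periodic sawtooth with
$r_h'=1-h^{-1}\mathbf 1_{[-h,h]}$ on $[-1,1]$. Then
\[
V=r_h(x-\gamma(t))\,\br(1)+r_h(-x-\gamma(t))\,\br(-1)
\]
is an adiabatic solution in $\cH$. Since $\br(1)\cdot\br(-1)=0$, its norm is
bounded below independently of $h$. The two unit slopes cancel in its
temperature $\vartheta$. So $\vartheta_x$ is $O(1/h)$ and is supported within
distance $h$ of $\pm\gamma(t)$ on $\T$. Lemma~\ref{lem:test} gives
\[
1\le\frac C{h^2}\int_s^{s+T_*}\!\!\int_{|x-\gamma(t)|\le h}a\dd x\dd t
\le\frac Ch\int_s^{s+T_*}a(\gamma(t),t)\dd t+CL^2T_*h .
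\]
A small fixed $h$ yields (R).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dir}]
For $\inf a>0$, existence follows from a Galerkin scheme and the energy
identity from mollification in time. The proof of Lemma~\ref{lem:test} then
applies to test states in the energy space with $\vartheta(1,t)=0$. Use the
constant-stress states $(\kappa(z-\int_0^1z),0,z)$ of \cite{Liao}, with $z$ as
in \eqref{plateau} and $0<x_0\le1$. This proves that \eqref{hardy2} is
necessary.

Assume \eqref{hardy2}. For some $\ell\in(0,1/3)$, $a$ is bounded below on the
strip $1-3\ell\le x\le1$, which every ray crosses. By
Theorem~\ref{thm:ray}(i), all translates of $a+\eps$ are stabilizing for the
insulated problem, with a common time $T_*$ in Lemma~\ref{lem:test}.

Take a nearly undamped sequence for the Dirichlet problem with $T=T_*$. In the
strip, $\theta_n\to0$ in $L^2(I;H^1)$. The weak limit there satisfies
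$\theta=0$, $w_t=v_x=0$ and $v=-\int_x^1w_t=0$. Hence it equals $(m,0,0)$ for
a constant $m$. Put $W_n=U_n-(m,0,0)$. The proof of Lemma~\ref{lem:rec}, with
a potential and cutoffs inside the strip, shows that $W_n\to0$ in
$L^2_{\rm loc}$ of the open strip. Moreover,
\[
(\partial_t\mp\partial_x)\bigl(v_n\pm(w_n-m)\bigr)=-\kappa\partial_x\theta_n .
\]
Integrating along characteristics for a time $\ell$ gives $W_n\to0$ in
$L^2((1-\ell,1)\times(0,T))$.

Let $\zeta(x)$ be smooth, equal to $1$ for $x\le1-\ell$ and to $0$ near $x=1$.
Then $\zeta W_n$ is a test state for the insulated problem, with
$G=\zeta\sqrt{a_n}\,\partial_x\theta_n$ and $\Sigma\to0$. So
$\mathbb P(\zeta W_n)\to0$. The difference $\zeta W_n-\mathbb P(\zeta W_n)$ is
constant in $x$, and $\zeta W_n$ vanishes near $x=1$. Therefore
$\zeta W_n\to0$, and $\|W_n\|_{(0,T)}\to0$. Since $\int_0^1w_n=0$, we get
$m=0$, which contradicts \eqref{seq}.
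\end{proof}

\subsection{Steering energy along a subsonic curve}
Write $\cB=B(\nabla)$, where
\[
B(\xi)(w,v,\theta)=(\xi\cdot v,\ (w-\kappa\theta)\xi,\ -\kappa\,\xi\cdot v).
\]
The matrix $B(\xi)$ is symmetric, with eigenvalues $0$ and $\pm c|\xi|$. For
$\xi\ne0$, the kernel of $c|\xi|+B(\xi)$ is spanned by $\br(\xi/|\xi|)$.
For a scalar function $\alpha$, a direct computation gives
\begin{equation}\label{transport}
\br(\omega)\cdot(\partial_t-\cB)(\alpha\,\br(\omega))
=2c^2(\alpha_t+c\omega\cdot\nabla\alpha).
\end{equation}
We use the usual corrector of geometric optics. Let $g(x,t)$ be smooth and
compactly supported, with values orthogonal to $\ker(\tau+B(\xi))$, and put
$\phi=k(\xi\cdot x-\tau t)$. Then $W=ik^{-1}(\tau+B(\xi))^{-1}g\,e^{i\phi}$ is
supported in $\supp g$, and
\begin{equation}\label{corr}
(\partial_t-\cB)W=ge^{i\phi}+O(k^{-1}),\qquad W=O(k^{-1}),\qquad \nabla W=O(1).
\end{equation}
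Also, if $\alpha\in C_c^\infty(\Omega)$, then
$\alpha\sin(k\omega\cdot x+\phi_0)\,\br(\omega)$ is within $O(k^{-1})$ of $\cH$.
Indeed, its means are $O(k^{-1})$, and its velocity is a gradient up to
$O(k^{-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:ray}\textup{(iii)}]
Since (R) fails and $a$ is Lipschitz, there are arbitrarily long ray segments
$\gamma(t)=x_0+ct\omega$, $s\le t\le s+T$, on which $a\le\eps/2$. After a small
translation and a reflection, we can find $r>0$ such that
$B(\gamma(s),r)\subset\Omega$ and $a\le\eps$ within distance $r$ of the segment.
For a nonzero $\chi\in C_c^\infty(B(0,r))$, consider
\[
\chi(x-\gamma(t))\sin\bigl(k(\omega\cdot x-ct)\bigr)\,\br(\omega).
\]
By \eqref{transport} and \eqref{corr}, a corrector reduces its residual to
$O(k^{-1})$. Sum the images of the corrected beam under the group generated by
the reflections in the faces of $\Omega$. The result is a test state supported
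in $\{a\le\eps\}$, with $G=0$, $f=O(k^{-1})$ and $\|\mathbb PV(s)\|$ bounded
below. For a conductivity vanishing on that set, \eqref{test} fails as
$k\to\infty$.
\end{proof}

\begin{proposition}[Steering]\label{prop:steer}
Let $J=(s,s+T)$, and let $\gamma:[s-1,s+T+1]\to\Omega$ be smooth with
$|\gamma'|<c$. Suppose that the tube
$\mathcal T=\{(x,t):|x-\gamma(t)|\le r\}$ lies in $\Omega\times\R$, and let
$\eps>0$. For all large $k$ there is a nonnegative $b_k\in C_c^\infty(\R^{d+1})$,
supported in $\mathcal T$, such that
\begin{equation}\label{bk}
|\nabla_{x,t}^jb_k|\le Ck^{j-1},\qquad j=0,1,2,
\end{equation}
with $C$ independent of $k$. There are also smooth $V=(w,v,\vartheta)$, $G$ and
$f$ on $\Omega\times\overline J$, supported in $\mathcal T$, such that
$V_t=\cB V+\dv(b_kG)\be+f$ and
\[
\|\mathbb PV(s)\|\ge\tfrac12,\qquad
\|b_k\nabla\vartheta\|_J+\|G\|_J+\|f\|_{L^1(J;L^2)}\le\eps .
\]
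\end{proposition}

\begin{proof}
We superpose sound waves whose mean velocity is $\gamma'$. A heat flux
concentrated near the zeros of $\nabla\vartheta$ exchanges energy among them.

\emph{Step 1: directions and frequencies.}
Choose distinct unit vectors $\omega_1,\dots,\omega_N$, with $N\ge d+1$ and
any $d$ of them linearly independent, such that the range of $\gamma'$ lies in
the interior of the convex hull of the $c\omega_j$. An interior point is a
convex combination with positive weights. A partition of unity in $t$
therefore gives smooth functions $\nu_j(t)>0$ with
\[
\sum_j\nu_j=1,\qquad \sum_j\nu_jc\omega_j=\gamma' .
\]
Choose rationally independent numbers $\lambda_j>0$ such that
\begin{equation}\label{nonres}
\sum_{i\ne j}n_in_j\lambda_i\lambda_j(1-\omega_i\cdot\omega_j)\ne0
\end{equation}
for each $n\in\Z^N$ with at least two nonzero entries. Almost every choice
works. Put $\xi_j=\lambda_j\omega_j$ and $\br_j=\br(\omega_j)$. For a large
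parameter $\Lambda$, introduce the phases
\[
\phi_j=k(\xi_j\cdot x-c\lambda_jt),\qquad \psi=k\Lambda x\in\R^d .
\]
For $(n,m)\in\Z^N\times\Z^d$ we have
$n\cdot\phi+m\cdot\psi=k(\xi\cdot x-\tau t)$, where
$\xi=\sum n_j\xi_j+\Lambda m$ and $\tau=c\sum n_j\lambda_j$.
If $n\ne0$, then $\tau\ne0$. If $m\ne0$, then $\tau^2\ne c^2|\xi|^2$ for all but
two values of $\Lambda$. If $m=0$, then $\tau^2/c^2-|\xi|^2$ is the sum in
\eqref{nonres}. Hence, for $\Lambda$ outside a countable set, $\tau+B(\xi)$ is
invertible except for the \emph{resonant} modes:
\begin{equation}\label{res}
n=0,\qquad\text{or}\qquad m=0\text{ and $n$ has exactly one nonzero entry.}
\end{equation}
Also $(\xi,\tau)\ne0$ whenever $(n,m)\ne0$. Let $\langle\cdot\rangle$ denote the
mean over $(\phi,\psi)\in(\R/2\pi\Z)^{N+d}$, regarded as independent variables.
By Fourier approximation and the Riemann--Lebesgue lemma, as $k\to\infty$,
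\begin{equation}\label{equi}
\int_J\!\int_\Omega Z\bigl(x,t,\phi(x,t),\psi(x)\bigr)\dd x\dd t
\to\int_J\!\int_\Omega\langle Z\rangle\dd x\dd t
\end{equation}
for every continuous $Z$ that is periodic in the phases.

\emph{Step 2: amplitudes.}
Take $\chi_0,\chi_1,\chi_2\in C_c^\infty(B(0,r))$ with $\|\chi_0\|=1$,
$0\le\chi_1\le1$ and $\chi_{i+1}=1$ on $\supp\chi_i$. They will always be
evaluated at $x-\gamma(t)$. Set
\[
\alpha_j=\sqrt{\nu_j}\,\chi_0,\qquad
\beta_j=(\partial_t+c\omega_j\cdot\nabla)\alpha_j .
\]
The two relations for the $\nu_j$ give $\sum\sqrt{\nu_j}\,\beta_j=0$. We claim
that there are smooth vector fields $C_j(x,t)$, supported in the support of
$\chi_0$, such that
\begin{equation}\label{Cj}
\kappa\,\xi_j\cdot C_j=2c^2\beta_j,\qquad \sum_j\alpha_jC_j\otimes\xi_j=0 .
\end{equation}
Consider the map $(D_j)\mapsto(\xi_j\cdot D_j)$ on the space of $N$-tuples of
vectors with $\sum D_j\otimes\xi_j=0$. If $(l_j)$ is orthogonal to its range,
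there is a matrix $H$ with $H\xi_j=l_j\xi_j$ for all $j$. Any $d+1$ of the
$\xi_j$ satisfy a linear relation that is unique up to a factor and has no zero
coefficient. Applying $H$ to it shows that all $l_j$ are equal. So the range
contains every $(\mu_j)$ with $\sum\mu_j=0$. Apply a fixed linear right inverse
to $\mu_j=2c^2\kappa^{-1}\sqrt{\nu_j}\,\beta_j$, and put $C_j=D_j/\sqrt{\nu_j}$.
This proves \eqref{Cj}.

\emph{Step 3: the wave and the grating.}
Put $Y=\sum_j\alpha_j\xi_j\cos\phi_j$ and fix
$A>2\sup\sum_j\lambda_j|\alpha_j|$. Define
\[
V^0=\sum_j\alpha_j\sin\phi_j\,\br_j
+\frac{\kappa A}{\Lambda}\,\chi_2\sum_{l=1}^d\sin\psi_l\,(\kappa,0,1).
\]
The second term is annihilated by $\cB$, and its time derivative is
$O(\Lambda^{-1})$ uniformly in $k$. With $\cos\psi=(\cos\psi_l)_l$, the
temperature of $V^0$ satisfies
\begin{equation}\label{grad}
\nabla\vartheta^0=-\kappa k\,(Y-A\chi_2\cos\psi)+O(1).
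\end{equation}
Where $\chi_2=1$, the leading term vanishes at
$\psi=\Psi(Y):=(\arccos(Y_l/A))_l$.

Take $K\in C_c^\infty(B(0,1))$ with $K\ge0$ and $\int K^2=(2\pi)^d$. For
$0<\eta<1$, let $K_\eta$ be the $2\pi$-periodization of
$\eta^{-d/2}K(\cdot/\eta)$. Put
\begin{gather*}
\Theta=K_\eta(\psi-\Psi(Y)),\qquad
M=\sum_jC_j\cos\phi_j\prod_{i\ne j}2\sin^2\phi_i,\\
b_k=k^{-1}\eta^{-1/2}\chi_1\Theta,\qquad G=\eta^{1/2}\Theta M .
\end{gather*}
We multiply $b_k$ by a fixed nonnegative time cutoff that equals $1$ on $J$ and
is supported in $(s-1,s+T+1)$. Then \eqref{bk} holds. The mean of $\Theta^2$ in
$\psi$ is $1$, and $|Y-A\cos\psi|\le A\eta$ on the support of $\Theta$. By
\eqref{equi} and \eqref{grad},
\begin{equation}\label{cost}
\limsup_{k\to\infty}\bigl(\|b_k\nabla\vartheta^0\|_J^2+\|G\|_J^2\bigr)\le C\eta,
\end{equation}
where $C$ is independent of $\eta$ and $\Lambda$.

\emph{Step 4: the resonant part of the flux.}
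On $J$ we have $b_kG=k^{-1}Q$ with $Q=\Theta^2M$. Therefore
\[
\dv(b_kG)=R+O(k^{-1}),\qquad
R=\sum_j\xi_j\cdot\partial_{\phi_j}Q+\Lambda\dv_\psi Q .
\]
We compute the modes \eqref{res} of $Q$. Fix $(x,t,\psi)$ and write
$\Theta^2=h(Y)$. Integration by parts gives
\[
\int_0^{2\pi}h(Y)\cos\phi_j\dd\phi_j
=\alpha_j\int_0^{2\pi}\xi_j\cdot\nabla h(Y)\sin^2\phi_j\dd\phi_j .
\]
This is an instance of the zero-bias identity of probability theory \cite{GR},
which suggested the form of $M$. By \eqref{Cj}, the mean of $Q$ in $\phi$ is
\[
\frac12\Bigl(\sum_j\alpha_jC_j\otimes\xi_j\Bigr)
\Bigl\langle\nabla h(Y)\prod_i2\sin^2\phi_i\Bigr\rangle_\phi=0 .
\]
So all modes with $n=0$ vanish. The mean of $Q$ in $\psi$ is $M$, and the mean
of $M$ over the $\phi_i$ with $i\ne j$ is $C_j\cos\phi_j$. Hence
\[
R=-\sum_j(\xi_j\cdot C_j)\sin\phi_j+R^\sharp,
\]
where $R^\sharp$ is smooth and has no resonant modes.

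\emph{Step 5: correctors and the choice of parameters.}
We have obtained
\[
(\partial_t-\cB)V^0-\dv(b_kG)\be
=\sum_jg_j\sin\phi_j-R^\sharp\be+O(\Lambda^{-1})+O(k^{-1}),
\]
where $g_j=(\partial_t-\cB)(\alpha_j\br_j)+(\xi_j\cdot C_j)\be$. The constant in
$O(\Lambda^{-1})$ is independent of $\eta$ and $k$. Since
$\be\cdot\br_j=-\kappa$, formulas \eqref{transport} and \eqref{Cj} give
$g_j\cdot\br_j=0$.

First choose $\eta$ so that the right side of \eqref{cost} is small. Then choose
$\Lambda$ large and outside the exceptional set. Next, truncate the Fourier
series of $R^\sharp$ with a uniformly small error. By \eqref{corr}, the terms
$g_j\sin\phi_j$ and the finitely many remaining modes of $R^\sharp\be$ are
removed, up to $O(k^{-1})$, by a real corrector $W$ supported in $\mathcal T$.
Put $V=V^0+W$. Since $b_k=O(k^{-1})$ and $\nabla W=O(1)$, the corrector does not
affect \eqref{cost}. Thus the required upper bound holds for large $k$.

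Finally, the acoustic part of $V^0(s)$ is within $O(k^{-1})$ of $\cH$, and its
squared norm tends to $\frac12\sum_j\nu_j|\br_j|^2=c^2\ge1$. The rest of $V(s)$
is $O(\Lambda^{-1})+O(k^{-1})$. So $\|\mathbb PV(s)\|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}\textup{(ii)}]
Since (S) fails and $a_0$ is uniformly continuous, there are $c$-Lipschitz curves
in $\overline\Omega$, defined on arbitrarily long intervals, along which
$a_0\le\eps/3$. By restriction, we obtain such curves $\gamma_n$ on pairwise
disjoint intervals $[s_n-1,s_n+n+1]$ tending to infinity.

A Lipschitz domain has a smooth inward transversal vector field $X$, and
$x\mapsto x+hX(x)$ maps $\overline\Omega$ into $\Omega$ for small $h>0$. Compose
$\gamma_n$ with this map, slow it down by a factor $1-O(h)$, and mollify. We may
thus assume that $\gamma_n$ is smooth, that $|\gamma_n'|<c$, and that a tube
$\mathcal T_n$ around it lies in $\{a_0\le\eps\}\cap(\Omega\times\R)$.

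Apply Proposition~\ref{prop:steer} in $\mathcal T_n$ with tolerance $1/n$. By
\eqref{bk}, the function $p_n=b_k^2$ satisfies $|p_n|+|\nabla_{x,t}p_n|\le C_n/k$
and
\[
|\nabla_{x,t}p_n(z)-\nabla_{x,t}p_n(z')|\le C_n\min\{|z-z'|,k^{-1}\}
\le C_n\,m(|z-z'|)\sup_{r\le1/k}\frac r{m(r)} .
\]
Choose $k=k_n$ so large that $p_n$ satisfies \eqref{psmall} with $2^{-n}\eps$ in
place of $\eps$. The sum $p=\sum_{n\ge1}p_n$ is locally finite and satisfies
\eqref{psmall}. If $a$ vanishes on $\{a_0\le\eps\}$, then $\sqrt{a+p}=b_{k_n}$ on
$\mathcal T_n$. We therefore have test states for $a+p$ on intervals of length
$n$, with $\|\mathbb PV(s_n)\|\ge1/2$ and $\Sigma\le1/n$. By
Lemma~\ref{lem:test}, $a+p$ is not stabilizing.
\end{proof}

\section{Examples and scope of the assumptions}\label{sec:examples}

\begin{example}[A moving zero of arbitrary order]
Let $\alpha\ge2$, and let $\gamma:\R\to[0,1]$ be Lipschitz, periodic and
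nonconstant. Then $a=|x-\gamma(t)|^\alpha$ is stabilizing if and only if $\gamma$
is not a billiard trajectory of speed $\sqrt{1+\kappa^2}$.
\end{example}

\begin{proof}[Verification]
The average of $a$ over a period is bounded below, so \eqref{hardy} holds. If
$\gamma$ is such a trajectory, (R) fails. Conversely, if (R) fails, periodicity
and compactness give a folded ray that agrees with $\gamma$ on a half-line.
Both are periodic, so they agree everywhere. Apply Theorem~\ref{thm:rod}.
\end{proof}

\begin{example}[A time-dependent exponent]
Let $a=x^{\alpha(t)}$, with $\alpha\ge2$ bounded and Lipschitz. For the insulated
rod, and also for the boundary conditions of Corollary~\ref{cor:dir}, $a$ is
stabilizing if and only if there are $T,\delta>0$ such that
\[
|\{t\in[s,s+T]:\alpha(t)=2\}|\ge\delta\qquad\text{for all }s\ge0 .
\]
\end{example}

\begin{proof}[Verification]
Hypothesis~\ref{hyp} and (R) hold. As $x\downarrow0$, the integral
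$\int_s^{s+T}x^{\alpha(t)-2}\dd t$ decreases to the displayed measure. So the
condition is equivalent to both \eqref{hardy} and \eqref{hardy2}.
\end{proof}

\begin{example}[More conduction can destroy stability]\label{ex:more}
In $\Omega=(0,1)^d$, let
$\gamma(t)=(\frac12+\frac14\sin ct,\frac12,\dots,\frac12)$ and
$a=\Phi(|x-\gamma(t)|)^2$. Here $\Phi\ge0$ is smooth, vanishes on
$[0,\frac1{16}]$ and equals $1$ on $[\frac18,\infty)$. Then $a$ is stabilizing,
and so is $a+p$ for every nonnegative $p\in W^{2,\infty}(\R^{d+1})$. However,
there is a smooth $p\ge0$, bounded in $C^{1,\beta}$ for every $\beta<1$, such that
$a+p$ is not stabilizing. For any fixed $\beta<1$, its $C^{1,\beta}$ norm can be
made arbitrarily small.
\end{example}

\begin{proof}[Verification]
Every point is at distance at least $1/4$ from $\gamma$ once in each period, which
gives (P). Every ray reaches the boundary within time $\sqrt d/c$, and $a=1$
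within distance $1/8$ of it, which gives (R). Both conditions pass to $a+p$, so
Theorem~\ref{thm:ray} applies. On the other hand, $|\gamma'|\le c/4$, so
$a_0=|x-\gamma(t)|$ violates (S). Apply Theorem~\ref{thm:sub}(ii) with
$\eps\le1/16$, and with $m(r)=r\log(e/r)$ for $r\le1$ and $m(r)=1$ for $r\ge1$.
\end{proof}

\begin{remark}[Scope of the results]
Example~\ref{ex:more} shows that Hypothesis~\ref{hyp} cannot be replaced in
Theorems~\ref{thm:rod} and \ref{thm:ray} by a $C^{1,\beta}$ bound on $a$ with
$\beta<1$. This hypothesis excludes some coefficients treated in \cite{AHR,Liao},
such as $x^\alpha$ with $\alpha<2$. For $d\ge2$, we prove the necessity of (R)
only in the robust form of Theorem~\ref{thm:ray}(iii), and we do not treat the
ray condition for curved boundaries. Likewise, Theorem~\ref{thm:sub}
characterizes the lower bounds that robustly guarantee decay; it is not a
criterion for each individual measurable conductivity. Uniqueness is not claimed
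for such conductivities, and the decay estimates hold for every energy solution.
Clamped bodies in dimension $d\ge2$, where pressure and shear waves are coupled
at the boundary, are not considered.
\end{remark}

\end{document}
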